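\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newlist{parts}{enumerate}{1}
\setlist[parts]{label=\textup{(\thetheorem.\arabic*)},leftmargin=*}

\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title[A short proof of the convergence of Ricci-limit spaces]
{A short proof of the convergence of Ricci-limit spaces under bounded
Ricci curvature and local covering geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

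\begin{abstract}
We give a short proof of the theorem of Jiang, Kong and Xu on the
$C^{1,\alpha}$-regularity, smoothing and compactness of Reifenberg limits of
manifolds with bounded Ricci curvature and local covering geometry. The charts
and the metric tensor are obtained as limits of functions on the collapsing
manifolds, without Ricci flow or the theory of Lie group actions. The proof
also gives a lower bound for the harmonic radius that is quadratic in the
rewinding volume.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

By the convergence theorem of Cheeger and Gromov \cite{Ch,GLP}, a sequence of
closed $n$-manifolds with bounded sectional curvature, bounded diameter and
volume bounded below subconverges in the $C^{1,\alpha}$-topology. Anderson
\cite{An} reached the same conclusion under a two-sided Ricci bound, with a
lower bound on the injectivity radius in place of the volume. Through Colding's
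volume convergence \cite{Co}, this last hypothesis can be traded for a metric
one. A point $x$ of a metric space is \emph{$(\delta,\rho)$-Reifenberg}, in
dimension $m$, if
\begin{equation}\label{reif}
d_{GH}\bigl(B_t(x),B^m_t\bigr)\le\delta t\qquad\text{for all }0<t\le\rho,
\end{equation}
where $B^m_t$ is the Euclidean $t$-ball in $\R^m$.

When the volume collapses, limits under bounded sectional curvature are
described by the work of Fukaya \cite{Fu} and Cheeger-Fukaya-Gromov \cite{CFG}.
Under Ricci bounds, parts of that theory survive if the collapse can be undone
by passing to local covers; see \cite{DWY,NZ,HKRX}. Following \cite{HKRX}, a
complete $n$-manifold has \emph{$(r,v)$-local covering geometry} if
$\Vol B_r(\tilde p)\ge vr^n$ for every point $p$, where $\tilde p$ is a lift
of $p$ to the Riemannian universal cover of $B_r(p)$.

Denote by $\mathcal X^m_{n,r,v}(\delta,\rho)$ the class of compact
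Gromov-Hausdorff limits of complete $n$-manifolds with $|\Ric|\le n-1$ and
$(r,v)$-local covering geometry that have dimension $m$ in the sense of
\cite{CoN} and satisfy \eqref{reif} at every point. The purpose of this paper
is to give a short proof of the main theorem of Jiang-Kong-Xu
\cite[Theorem 0.1]{JKX}.

\begin{theorem}[bounded local covering geometry]\label{main}
For each $n$ there is $\delta=\delta(n)>0$ such that the following holds for
all $1\le m\le n$ and $r,v,\rho>0$, with some $T=T(n,r,v,\rho)>0$.
\begin{parts}
\item\label{main1} Every $X\in\mathcal X^m_{n,r,v}(\delta,\rho)$ is a closed
smooth $m$-manifold whose distance comes from a Riemannian metric $h$. For all
$0<\alpha<1$ and $Q>0$, the metric $h$ is $C^{1,\alpha}$ and its
$(\alpha,Q)$-harmonic radius is at least $r_0(n,r,v,\rho,\alpha,Q)>0$.
Moreover, $X$ carries smooth metrics $h(\epsilon)$, $0<\epsilon\le T$, with
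\begin{enumerate}[(a)]
\item $\|h(\epsilon)-h\|_{C^{1,\alpha}}\le
C(n,r,v,\rho,\alpha)\,\epsilon^{(1-\alpha)/2}$ for all $0<\alpha<1$,
\item $|\sec_{h(\epsilon)}|\le C(n,r,v,\rho)\,\epsilon^{-1/2}$,
\item $|\nabla^k\Rm(h(\epsilon))|\le C(n,r,v,\rho,k)\,\epsilon^{-k-1/2}$ for
all $k\ge0$.
\end{enumerate}
\item\label{main2} The members of $\mathcal X^m_{n,r,v}(\delta,\rho)$ of
diameter at most $D$ form a compact set in the $C^{1,\alpha}$-topology, and
hence fall into finitely many diffeomorphism types.
\end{parts}
\end{theorem}

\begin{remark}
The rates in (a) and (c) are not specified in \cite{JKX}. The proof also shows
that for $r\le1$ one may take $r_0=c(n,\alpha,Q)\,v^2\min\{r,\rho\}$. The other
results of \cite{JKX}, namely the harmonic radius estimate by the volume of
$X$ and the fibration theorem, are not treated here.
\end{remark}

The proof in \cite{JKX} presents $X$ locally as a quotient $Y/G$ of a limit of
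incomplete covers, using a precompactness theorem of Xu \cite{Xu}. The Ricci
flow of \cite{DWY} makes $Y$ smooth, and the slice and principal orbit theorems
then make $Y/G$ a manifold. Covers of intersections of balls are used to match
the local smooth structures. Finally, harmonic coordinates adapted to
$Y\to Y/G$ are constructed and pushed down, and the metrics $h(\epsilon)$ are
obtained as limits of Ricci flows.

We work instead with finitely many functions on the collapsing manifolds
themselves. What we need from them is the following.

\begin{definition}\label{def-reg}
Let $0<\tau\le1/10$ and $\Lambda:(0,1)\to(0,\infty)$, and let $p$ be a point of
a complete Riemannian manifold. For a smooth map $u:B_1(p)\to\R^m$ with
$u(p)=0$, put
\[
G^{ab}=\langle\nabla u^a,\nabla u^b\rangle,\qquad
S^{abc}=\langle\nabla G^{ab},\nabla u^c\rangle .
\]
We call $u$ \emph{$(\tau,\Lambda)$-regular} if, on $B_1(p)$,
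\[
(1+\tau)^{-2}I\le G\le(1+\tau)^2I,\qquad
\|G^{ab}\|_{C^{0,\alpha}}+\|S^{abc}\|_{C^{0,\alpha}}\le\Lambda(\alpha)
\quad\text{for all }\alpha .
\]
\end{definition}

These are H\"older norms of scalar functions with respect to the distance, so
they pass to Gromov-Hausdorff limits, collapsed or not. This leads to the next
result, which involves no curvature bound and no covering space.

\begin{theorem}\label{tech}
There is $\tau=\tau(m)\in(0,1/10]$ with the following property. Let complete
Riemannian manifolds $(M_i,p_i)$ converge in the pointed Gromov-Hausdorff
topology to a proper space $(X,x)$ whose points are all $(\tau,1)$-Reifenberg
in dimension $m$. Suppose that there are $(\tau,\Lambda)$-regular maps
$u_i:B_1(p_i)\to\R^m$. Then there is a $2$-bi-Lipschitz homeomorphism of
$B_{1/40}(x)$ onto an open subset of $\R^m$, which is a local isometry for a
Riemannian metric $h$ on that subset satisfying
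\[
\tfrac12I\le h\le2I,\qquad
\|h\|_{C^{1,\alpha}}\le C(m,\Lambda,\alpha)\quad\text{for all }\alpha .
\]
\end{theorem}

Theorem \ref{main} is then proved in three steps.

Step 1. We choose a definite scale above which the volume of the local cover
grows with exponent at least $n-\frac12$. A blow-up limit of the covers is
homogeneous, hence of the form $\R^l\times K$ with $K$ compact, and the volume
growth forces it to be $\R^n$. Schauder estimates on the cover then show that
Cheeger-Colding's splitting maps are regular.

Step 2. Theorem \ref{tech} turns these maps into charts of $X$. The limit map
is injective because a $1$-Lipschitz map of a compact space onto itself is an
isometry. The metric is the inverse of the limit of $G$, and its derivatives
are read off from the limit of $S$.

Step 3. The remaining assertions hold for any space with such charts. In
particular, $h(\epsilon)$ is an ordinary mollification of $h$.

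\begin{remark}
The choice of scale in Step 1 is what keeps $\delta$ independent of $v$.
Closeness to $B_1^m$ at one fixed scale, as in \cite[Lemma 1.12]{JKX}, controls
the cover only if the allowed error depends on $v$. To see this, multiply a
large flat $m$-torus by Ricci-flat $K3$ surfaces of a fixed small diameter that
degenerate to a flat orbifold.
\end{remark}

Several ideas in the proof are borrowed. The lifting of lines to a limit of
covers appears in \cite[Lemma 2.1]{HKRX}, and the compactness of $K$ is the
argument of Cheeger-Gromoll \cite{CG}. For related uses of the volume growth
order, see \cite{Ye}. Applying Schauder estimates to lifted splitting maps is
taken from \cite{JKX}, where $G$ and $S$ also occur, for a Riemannian
submersion that is already known to exist \cite[Lemma 3.1]{JKX}. Deducing
injectivity from openness is familiar from strainer charts \cite{BGP}, and
Lemma \ref{atlas} is Whitney's smoothing of an atlas (see
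\cite[Chapter 2]{Hi}) with the constants kept uniform. Under lower Ricci
bounds, splitting maps were used in \cite{HH} to obtain fibrations and in
\cite{Wa} to obtain topological charts of limits. Honda-Zhang \cite{HZ} prove
$C^{0,\alpha}$-regularity for RCD spaces of positive injectivity radius. None
of the results of these papers is needed below.

Section \ref{s1} states the classical theorems that we quote. Theorem
\ref{tech} is proved in Section \ref{s2}, and Step 3 is carried out in Section
\ref{s3}. Section \ref{s4} contains Step 1 and the proof of Theorem \ref{main}.

\section{Preliminaries}\label{s1}

Throughout, $\alpha,\beta\in(0,1)$, and $\omega_l=\Vol B^l_1$. Balls carry the
restricted distance. We use Bishop-Gromov comparison and the Schauder theory
\cite[Chapter 6]{GT} freely.

\subsection{$C^{1,\alpha}$-convergence}

The \emph{$(\alpha,Q)$-harmonic radius} of $(X,h)$ is the supremum of those $t$
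for which every $t$-ball has a harmonic chart in which
\[
e^{-Q}I\le h\le e^QI,\qquad
\sum_c\bigl(t\sup|\partial_ch_{ab}|
+t^{1+\alpha}[\partial_ch_{ab}]_\alpha\bigr)\le e^Q .
\]
Here $[\,\cdot\,]_\alpha$ is the H\"older seminorm. Closed manifolds
$(X_i,h_i)$ converge to $(N,h)$ in the \emph{$C^{1,\alpha}$-topology} if
$\Phi_i^*h_i\to h$ in $C^{1,\alpha}$ for some diffeomorphisms
$\Phi_i:N\to X_i$. We need only the smooth form of the Cheeger-Gromov theorem.

\begin{theorem}[\cite{Ch,GLP}, cf. \cite{Ha}]\label{CGthm}
Let $(X_i,g_i)$ be closed smooth Riemannian $m$-manifolds with uniform upper
bounds on the diameter and on each $|\nabla^k\Rm|$, $k\ge0$, and with a uniform
positive lower bound on the volume. Along a subsequence there are smooth
diffeomorphisms $\Phi_i:N\to X_i$ such that $\Phi_i^*g_i$ converges smoothly to
a Riemannian metric on $N$.
\end{theorem}

\begin{theorem}[\cite{CH}, cf. \cite{Ta}]\label{CHthm}
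Let $h,h'$ be $C^{1,\alpha}$ Riemannian metrics on open subsets of $\R^m$, and
let $\phi$ be a homeomorphism between these subsets that locally preserves
distances. Then $\phi$ is locally $C^{2,\alpha}$ and $\phi^*h'=h$.
\end{theorem}

Bounds for such a map come from the transformation law of the Christoffel
symbols,
\begin{equation}\label{chris}
\partial_a\partial_b\phi^c=\Gamma^d_{ab}\,\partial_d\phi^c
-(\Gamma'^{\,c}_{de}\circ\phi)\,\partial_a\phi^d\,\partial_b\phi^e .
\end{equation}

\subsection{Limits with almost nonnegative Ricci curvature}

Let $(N_i,g_i,q_i)$ be pointed Riemannian $n$-manifolds with
$\Ric\ge-\epsilon_i$, where $\epsilon_i\to0$. Assume that, for each $t$, the
ball $B_t(q_i)$ has compact closure when $i$ is large. The results below are
proved by estimates on balls, so this assumption can stand in for completeness.
After passing to a subsequence, $(N_i,q_i,\Vol/\Vol B_1(q_i))$ converges in the
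pointed measured Gromov-Hausdorff topology to a proper geodesic space $(Y,o)$
with a Radon measure $\mu$, and $Y$ has Hausdorff dimension at most $n$
\cite[\S1]{CC97}.

\begin{theorem}[Cheeger-Colding, Anderson]\label{CCthm}
In this situation the following hold.
\begin{parts}
\item\label{split} $Y$ is isometric to $\R^l\times K$, where $K$ contains no
line, and $\mu$ is the product of Lebesgue measure with a Radon measure $\nu$
on $K$.
\item\label{maps} If $Y=\R^m$, then for large $i$ there are harmonic maps
$u_i:B_4(q_i)\to\R^m$ with $u_i(q_i)=0$ and $|\nabla u_i|\le C(n)$, such that
the average of $|\langle\nabla u_i^a,\nabla u_i^b\rangle-\delta^{ab}|$ over
$B_4(q_i)$ tends to $0$.
\item\label{epsreg} If $Y=\R^n$ and $|\Ric|\le\epsilon_i$, then for large $i$
the ball $B_5(q_i)$ has a harmonic chart in which $\frac12I\le g_i\le2I$ and
$\|g_i\|_{C^{1,\alpha}}\le C(n,\alpha)$ for all $\alpha$.
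\end{parts}
\end{theorem}

Part \ref{split} is the splitting theorem \cite[Theorem 6.64]{CC96} together
with \cite[Proposition 1.35]{CC97}. For \ref{maps} see \cite[\S6]{CC96} or
\cite[Lemma 1.21]{ChN}. Part \ref{epsreg} is Anderson's harmonic radius
estimate \cite{An} combined with \cite{Co}. One chart serves for all $\alpha$,
by the interior $L^p$-estimates for the Ricci equation
$g^{ab}\partial_a\partial_bg=-2\Ric+O(|\partial g|^2)$.

\subsection{Covering spaces of open balls}\label{covers}

Let $M$ be complete and let $\pi:(\widetilde U,\tilde p)\to(B_R(p),p)$ be the
universal cover, with its length metric. Geodesics from $\tilde p$ extend up to
length $R$. Hence closed balls about $\tilde p$ of radius less than $R$ are
compact, and Bishop-Gromov comparison at $\tilde p$ holds up to radius $R$. The
map $\pi$ is $1$-Lipschitz, and lifting minimal geodesics shows that
\begin{equation}\label{onto}
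\pi\bigl(\bar B_t(y)\bigr)=\bar B_t(\pi(y))
\qquad\text{whenever }d(\tilde p,y)+t<R .
\end{equation}

\section{Construction of $C^{1,\alpha}$-charts on the limit space}\label{s2}

This section proves Theorem \ref{tech}. The constant $\tau$ is fixed by the
following lemma.

\begin{lemma}\label{inj}
There is $\tau=\tau(m)\in(0,1/10]$ with the following property. Let
$B=\bar B_t(y)$ be a compact ball with $d_{GH}(B,\bar B^m_t)\le\tau t$. Let
$u:B\to\R^m$ be a $(1+\tau)$-Lipschitz map whose image contains the closed ball
of radius $t/(1+\tau)$ about $u(y)$. Then $|u(z)-u(y)|\ge t/2$ whenever
$d(y,z)=t$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $\tau\to0$, normalized by $t=1$ and
$u(y)=0$. They subconverge to a $1$-Lipschitz map of $\bar B^m_1$ onto itself
that sends two points at distance $1$ to points at distance at most $1/2$. But
a $1$-Lipschitz surjection of a compact metric space to itself is an isometry
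\cite[Theorem 1.6.15]{BBI}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech}]
Put $\lambda=1+\tau$. For $\xi\in\R^m$ consider the vector field
$\xi^\#=\sum_c(G_i^{-1}\xi)_c\nabla u_i^c$ on $B_1(p_i)$. It satisfies
$du_i(\xi^\#)=\xi$ and is orthogonal to $\ker du_i$. Therefore
\begin{equation}\label{lift}
|\xi^\#|^2=\xi\cdot G_i^{-1}\xi\le|V|^2
\qquad\text{for every vector $V$ with }du_i(V)=\xi .
\end{equation}
In particular $|\xi^\#|\le\lambda|\xi|$ and $|du_i|\le\lambda$. Minimal
geodesics between points of $B_{1/2}(p_i)$ stay in $B_1(p_i)$, so $u_i$ is
$\lambda$-Lipschitz on $B_{1/2}(p_i)$. By Arzel\`a-Ascoli, a subsequence of
$(u_i,G_i,S_i)$ converges locally uniformly to functions $(u,G,S)$ on
$B_{1/2}(x)$ with the same bounds.

\textbf{Step 1.} We show that $u$ is a chart. Suppose
$d(x,y)+\lambda|\xi|<1/2$, and choose $y_i\to y$. For large $i$, the integral
curve $\gamma_i$ of $\xi^\#$ from $y_i$ is defined on $[0,1]$. These curves
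subconverge to a curve $\gamma$ in $X$ with
\begin{equation}\label{curve}
u(\gamma(t))=u(y)+t\xi,\qquad d(y,\gamma(t))\le\lambda t|\xi| .
\end{equation}
Hence $u(\bar B_t(y))$ contains the closed ball of radius $t/\lambda$ about
$u(y)$ whenever $d(x,y)+t<1/2$. For distinct $y,z\in B_{1/8}(x)$ we may thus
apply Lemma \ref{inj} with $t=d(y,z)<1/4$. It follows that $u$ is
$2$-bi-Lipschitz on $B_{1/8}(x)$.

Let $\Omega=B^m_{1/30}$. By \eqref{curve}, $u|_{B_{1/8}(x)}$ has an inverse
$\varphi$ on $\Omega$, with $d(x,\varphi(\zeta))\le\lambda|\zeta|$. The set
$\varphi(\Omega)=B_{1/8}(x)\cap u^{-1}(\Omega)$ is open, and it contains
$B_{1/40}(x)$ because $\lambda/40<1/30$. If $\zeta,\zeta+\xi\in\Omega$, the
curve $\gamma$ starting at $y=\varphi(\zeta)$ stays within distance
$\lambda/10<1/8$ of $x$. By injectivity,
\[
\gamma(t)=\varphi(\zeta+t\xi).
\]

\textbf{Step 2.} We define the metric by $h=(G\circ\varphi)^{-1}$, so that
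$\frac12I\le h\le2I$. Along $\gamma_i$ we have
\[
G_i^{ab}(\gamma_i(1))-G_i^{ab}(\gamma_i(0))
=\int_0^1\sum_c\bigl((G_i^{-1}\xi)_c\,S_i^{abc}\bigr)(\gamma_i(t))\,dt .
\]
Letting $i\to\infty$, we find that $G\circ\varphi$ is $C^1$, with
\[
\partial_e(G^{ab}\circ\varphi)=\sum_ch_{ec}\,(S^{abc}\circ\varphi).
\]
Since $\varphi$ is $2$-Lipschitz, the right-hand side is bounded in
$C^{0,\alpha}$. This gives $\|h\|_{C^{1,\alpha}}\le C(m,\Lambda,\alpha)$.

\textbf{Step 3.} We identify the distance. Let
$\ell=d(\varphi(\zeta),\varphi(\zeta+\xi))\le2|\xi|$. The length of $\gamma_i$
is given by \eqref{lift}, so
\[
\ell\le\int_0^1|\xi|_{h(\zeta+t\xi)}\,dt\le(1+C|\xi|)\,|\xi|_{h(\zeta)} .
\]
Conversely, join the endpoints of $\gamma_i$ by a minimal geodesic $\sigma_i$
of length $\ell_i\to\ell$. Along $\sigma_i$, the matrix $G_i$ differs from
$G_i(y_i)$ by at most $C\ell_i^{1/2}$. Measured with the constant matrix
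$G_i(y_i)^{-1}$, the curve $u_i\circ\sigma_i$ therefore has length at most
$(1+C\ell_i^{1/2})\ell_i$, by \eqref{lift}. Its endpoints differ by $\xi$, so
\[
|\xi|_{h(\zeta)}\le(1+C\ell^{1/2})\,\ell .
\]
Thus $\ell/|\xi|_{h(\zeta)}\to1$ uniformly as $\xi\to0$, and
$\varphi:(\Omega,h)\to X$ preserves the lengths of curves. It is a
homeomorphism onto an open subset of a length space, hence a local isometry.
The required chart is $u|_{B_{1/40}(x)}$.
\end{proof}

\section{Harmonic coordinates and smoothing on the limit space}\label{s3}

The next proposition does not involve the approximating manifolds. In this
section, constants depend only on $m$, $\Lambda$ and the indices
$\alpha,\beta,k,Q$ that occur in the estimate at hand.

\begin{proposition}\label{soft}
Let $X$ be a compact length space. Suppose that each $x\in X$ has a
$2$-bi-Lipschitz homeomorphism $\psi_x$ of $B_{20}(x)$ onto an open subset of
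$\R^m$, which is a local isometry for a metric $h_x$ with
$\frac12I\le h_x\le2I$ and $\|h_x\|_{C^{1,\alpha}}\le\Lambda(\alpha)$ for all
$\alpha$. Then the $h_x$ define a Riemannian metric $h$ on a smooth manifold
$X$, and the following hold.
\begin{parts}
\item\label{soft1} The $(\alpha,Q)$-harmonic radius of $h$ is at least
$c(m,\Lambda,\alpha,Q)>0$.
\item\label{soft2} For $0<\epsilon\le1/10$ there are smooth metrics
$h(\epsilon)$ with
\[
\|h(\epsilon)-h\|_{C^{1,\alpha}}\le C\epsilon^{(1-\alpha)/2},\qquad
|\nabla^k\Rm(h(\epsilon))|\le C\epsilon^{-k-1/2}\quad(k\ge0).
\]
\item\label{soft3} A sequence of such spaces, with $m$ and $\Lambda$ fixed and
with bounded diameters, subconverges in the $C^{1,\alpha}$-topology for all
$\alpha$.
\end{parts}
\end{proposition}

Since $X$ is compact, lifting segments shows that a $\kappa$-bi-Lipschitz chart
on $B_t(y)$ covers the Euclidean ball of radius $t/\kappa$ about the image of
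$y$. So shrinking the balls slightly lets us disregard the shape of their
overlaps in H\"older estimates. By Theorem \ref{CHthm}, the $\psi_x$ form a
$C^{2,\alpha}$-atlas and the $h_x$ agree on overlaps. Formula \eqref{chris}
bounds first the second derivatives of the transition maps, and then their
H\"older seminorms. We restrict the $\psi_x$ to $B_{15}(x)$, where the
transition maps are thus bounded in $C^{2,\alpha}$ for all $\alpha$.

Fix a maximal $1$-separated set $\{x_j\}$ in $X$. We call a family of maps
\emph{uniformly smooth} if its derivatives of each order $k$ are bounded by
some $C(m,\Lambda,k)$.

\begin{lemma}\label{atlas}
There are $3$-bi-Lipschitz charts $\theta_j$ on the balls $B_2(x_j)$ such that
\begin{parts}
\item\label{at1} the transition maps among the $\theta_j$ are uniformly smooth;
\item\label{at2} the transition maps between the $\theta_j$ and the $\psi_x$
are bounded in $C^{2,\alpha}$ for all $\alpha$.
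\end{parts}
\end{lemma}

\begin{proof}
Write $\psi_j=\psi_{x_j}$. Each $20$-ball contains at most $N=N(m)$ of the
$x_j$. So we can color the $x_j$ by $1,\dots,N$ in such a way that points of
the same color are at least $20$ apart. Put $a_q=3-q/N$. We define $\theta_j$
on $B_4(x_j)$, one color at a time. After step $q$, the charts of colors at
most $q$ will satisfy \ref{at2}, and their restrictions to $B_{a_q}(x_j)$ will
satisfy \ref{at1}. For color $1$ take $\theta_j=\psi_j$.

Suppose that step $q<N$ is done, and let $i,j$ range over the indices of color
at most $q$. Let $J_{j,s}$ denote convolution, in the chart $\theta_j$, with a
standard mollifier of radius $s\le1/10$. By mollifying an indicator function,
choose $0\le\eta_j\le1$ that is uniformly smooth in $\theta_j$, equal to $1$ on
$B_{a_{q+1}}(x_j)$ and supported in $B_{a_q}(x_j)$. The functions
\begin{equation}\label{pou}
\chi_j=\eta_j\prod_{i<j}(1-\eta_i)
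\end{equation}
are uniformly smooth in the restricted charts, and their sum is $1$ on
$W=\bigcup_jB_{a_{q+1}}(x_j)$. For $l$ of color $q+1$, set
\[
\theta_l=\psi_l+\sum_j\chi_j\,(J_{j,s}\psi_l-\psi_l)
\qquad\text{on }B_8(x_l).
\]
By \ref{at2}, $\psi_l$ is bounded in $C^{2,\alpha}$ in each chart $\theta_j$,
and convolution does not increase this norm. Hence $\theta_l$ is bounded in
$C^{2,\alpha}$, and $|d(\theta_l-\psi_l)|\le Cs$. Minimal geodesics between
points of $B_4(x_l)$ lie in $B_8(x_l)$. So we can fix $s=s(m,\Lambda)$ such
that $\theta_l-\psi_l$ is $\frac16$-Lipschitz on $B_4(x_l)$. Then $\theta_l$ is
a $3$-bi-Lipschitz chart there, and it satisfies \ref{at2}.

On $W\cap B_4(x_l)$ we have $\theta_l=\sum_j\chi_jJ_{j,s}\psi_l$, which is
uniformly smooth in the earlier charts. The inverse transition maps are
uniformly smooth as well, by the inverse function theorem. Charts of the same
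color do not overlap, so step $q+1$ is complete. As $a_N=2$, the lemma follows.
\end{proof}

We give $X$ the smooth structure defined by the $\theta_j$, and measure norms
of tensors in these charts. By \ref{at2}, $h$ is bounded in $C^{1,\beta}$ for
all $\beta$. By \eqref{chris}, the $C^{1,\alpha}$-norms are uniformly
equivalent to those taken in harmonic charts of a definite size.

\begin{proof}[Proof of Proposition \ref{soft}]
For \ref{soft1}, change $\psi_x$ affinely so that $\psi_x(x)=0$ and $h_x(0)=I$.
For $0<t\le1$, the metric $h^t(\xi)=h_x(t\xi)$ on $\bar B^m_2$ represents
$t^{-2}h$, and $\|h^t-I\|_{C^{1,\alpha}}\le Ct$. In particular
$\|\Delta_{h^t}\xi^a\|_{C^{0,\alpha}}\le Ct$. Solve $\Delta_{h^t}y^a=0$ on
$B^m_2$ with boundary values $\xi^a$. The maximum principle and the global
Schauder estimate give $\|y^a-\xi^a\|_{C^{2,\alpha}}\le Ct$. For small $t$,
then, $y$ is a harmonic chart whose domain contains the unit ball of $t^{-2}h$
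about $x$, and in which $t^{-2}h$ is $Ct$-close to $I$ in $C^{1,\alpha}$. So
the harmonic radius is at least $t$ once $t\le c(m,\Lambda,\alpha,Q)$.

For \ref{soft2}, use \eqref{pou} to form a uniformly smooth partition of unity
$\{\chi_j\}$ with $\chi_j$ supported in $B_{3/2}(x_j)$. Put
\[
h(\epsilon)=\sum_j\chi_j\,J_{j,\epsilon}h ,
\]
where $J_{j,\epsilon}$ acts on the coefficients of $h$ in the chart $\theta_j$.
These coefficients lie between $I/9$ and $9I$, so $h(\epsilon)$ is a smooth
metric uniformly equivalent to $h$. For $\alpha<\beta$ and $k\ge2$, the usual
estimates for mollifying a $C^{1,\beta}$-function give
\[
\|h(\epsilon)-h\|_{C^{1,\alpha}}\le C\epsilon^{\beta-\alpha},\qquad
|\partial h(\epsilon)|\le C,\qquad
|\partial^kh(\epsilon)|\le C\epsilon^{1+\beta-k}.
\]
Take $\beta=(1+\alpha)/2$ in the first estimate and $\beta=1/2$ in the last.
The components of $\nabla^k\Rm(h(\epsilon))$ are sums, with bounded
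coefficients, of products of derivatives of $h(\epsilon)$ of total order $k+2$.
Each such product is $O(\epsilon^{-k-1/2})$.

For \ref{soft3}, let $(X_i,h_i)$ be the sequence and put $g_i=h_i(1/10)$. The
charts bound the volume of $g_i$ from below, so Theorem \ref{CGthm} provides
diffeomorphisms $\Phi_i:N\to X_i$ with $\Phi_i^*g_i$ smoothly convergent. In
fixed charts of $N$ and the charts $\theta_j$ of $X_i$, the map $\Phi_i$ is an
isometry between metrics whose derivatives of each order are bounded
independently of $i$. By \eqref{chris} and induction, the same is true of the
derivatives of $\Phi_i$. Hence $\Phi_i^*h_i$ is uniformly positive and bounded
in $C^{1,\beta}$ for all $\beta$, and Arzel\`a-Ascoli gives the subsequence.
\end{proof}

\section{Regular maps from the local covers of balls}\label{s4}

It remains to produce regular maps. The following proposition does so without
any lower bound on the volume.

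\begin{proposition}\label{key}
There is a function $\Lambda$, depending only on $n$, such that for each
$0<\tau\le1/10$ the following holds with some $L=L(n,\tau)\ge2$. Let $M$ be a
complete $n$-manifold with $|\Ric|\le(n-1)L^{-2}$, and let $1\le m\le n$. Let
$\tilde p$ be a lift of $p\in M$ to the universal cover of $B_R(p)$, where
$R\ge L$. Assume that
\begin{align}
d_{GH}\bigl(B_L(p),B^m_L\bigr)&\le1/L,\label{close}\\
\Vol B_t(\tilde p)&\ge t^{\,n-1/2}\,\Vol B_1(\tilde p)
\qquad\text{for }1\le t\le L.\label{growth}
\end{align}
Then there is a $(\tau,\Lambda)$-regular map $u:B_1(p)\to\R^m$.
\end{proposition}

We first deduce the main theorem from it.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tau$ be the least of the constants $\tau(1),\dots,\tau(n)$ of Theorem
\ref{tech}. Put $L=L(n,\tau)$ and
\[
\delta=\min\{\tau,\,1/(2L^2)\}.
\]
This number depends only on $n$. Let $(M_i,g_i)$ converge to
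$X\in\mathcal X^m_{n,r,v}(\delta,\rho)$ as in the definition of the class. Fix
$x\in X$ and $p_i\to x$, and lift $p_i$ to $\tilde p_i$ in the universal cover
of $B_r(p_i)$.

Let $V(t)$ be the volume of a $t$-ball in hyperbolic $n$-space, and set
\[
\sigma=\min\{1,r,\rho\},\qquad w=\frac{v\,\omega_nr^n}{V(1)V(r)},\qquad
f_i(t)=\frac{\Vol B_t(\tilde p_i)}{V(1)\,t^{\,n-1/2}} .
\]
Bishop-Gromov comparison and $\omega_nt^n\le V(t)\le V(1)t^n$, $t\le1$, give
\[
w\sqrt t\le f_i(t)\le\sqrt t\qquad\text{for }0<t\le\sigma .
\]
In particular $w\le1$. Put $s_*=w^2\sigma/L$, and let $s_i$ be a minimum point
of $f_i$ on $[s_*,\sigma]$. Then
\[
w\sqrt{s_i}\le f_i(s_i)\le f_i(s_*)\le\sqrt{s_*}=w\sqrt{\sigma/L},
\]
so $Ls_i\le\sigma$. Hence $f_i(ts_i)\ge f_i(s_i)$ for $1\le t\le L$, which is
\eqref{growth} for the metric $s_i^{-2}g_i$. This metric has
$|\Ric|\le(n-1)L^{-2}$, and $R=r/s_i\ge L$. Since $s_*\le s_i\le\rho/L$, the
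Reifenberg condition at $x$ bounds the left side of \eqref{close} by
$\delta L+o(1)$, which is less than $1/L$ for large $i$.

Proposition \ref{key} now gives $(\tau,\Lambda)$-regular maps at $p_i$ for
$s_i^{-2}g_i$. Multiplying the distance and the map by the same factor
$\lambda\ge1$ leaves $G$ unchanged, divides $S$ by $\lambda$, and does not
increase H\"older seminorms. So there are also $(\tau,\Lambda)$-regular maps at
$p_i$ for $s_*^{-2}g_i$. As $s_*\le\rho$, Theorem \ref{tech} applies to
$(s_*^{-1}X,x)$.

Since $x$ was arbitrary, $800\,s_*^{-1}X$ satisfies the hypothesis of
Proposition \ref{soft}, with bounds depending only on $n$. Scaling back proves
\ref{main1}, with $T=1/10$ and $r_0=c(n,\alpha,Q)\,w^2\sigma$. Note that
$w\ge c(n)v$ when $r\le1$.

By \ref{soft3}, a sequence in $\mathcal X^m_{n,r,v}(\delta,\rho)$ with
diameters at most $D$ subconverges in the $C^{1,\alpha}$-topology, and hence in
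the Gromov-Hausdorff topology, to a closed $m$-manifold $(N,h)$. By a diagonal
argument, $(N,h)$ is a limit of $n$-manifolds with $|\Ric|\le n-1$ and
$(r,v)$-local covering geometry. All of its tangent cones are $\R^m$, and both
\eqref{reif} and the diameter bound pass to the limit. So $(N,h)$ belongs to
the same class, and \ref{main2} follows.
\end{proof}

\subsection{The limit of the local covers}

Consider a sequence $(M_i,p_i)$ satisfying the hypotheses of Proposition
\ref{key} with $L=i$ and with $m$ fixed. Let $\pi_i:\widetilde U_i\to M_i$ be
the projections of the local covers. By \eqref{close} and \S\ref{covers}, after
passing to a subsequence we have
\[
\begin{CD}
(\widetilde U_i,\tilde p_i) @>GH>> (Y,o)\\
@V\pi_iVV @VV\pi V\\
(M_i,p_i) @>GH>> (\R^m,0),
\end{CD}
\]
and the renormalized volumes of the $\widetilde U_i$ converge to a measure
$\mu$ on $Y$. The map $\pi$ is $1$-Lipschitz. By \eqref{onto}, it sends every
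closed ball onto the closed ball of the same radius.

\begin{lemma}\label{flat}
$Y$ is isometric to $\R^n$.
\end{lemma}

\begin{proof}
Write $Y=\R^l\times K$ as in \ref{split}. Since $K$ contains no line, every
line of $Y$ lies in a slice $\R^l\times\{k\}$.

We claim that $Y$ is homogeneous. Given $y\in Y$, let $c$ be a unit speed line
in $\R^m$ that passes through the origin and has $c(0)=\pi(y)$. For $t>0$
choose $y_\pm\in\bar B_t(y)$ with $\pi(y_\pm)=c(\pm t)$. Then
$d(y_-,y_+)\ge2t$. So segments from $y$ to $y_-$ and $y_+$ join to form one
segment, which $\pi$ maps isometrically onto $c([-t,t])$. Letting $t\to\infty$,
we obtain a line through $y$ that contains a point $z$ with $\pi(z)=0$. A
translation of $\R^l$ carries $z$ to $y$. By \eqref{onto}, $z$ is a limit of
lifts of $p_i$, that is, of points $\gamma_i\tilde p_i$ with $\gamma_i$ a deck
transformation. The $\gamma_i$ subconverge to an isometry of $Y$ that carries
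$o$ to $z$. This proves the claim.

Each slice is the union of the lines through any one of its points. So the
isometries of $Y$ permute the slices, and $K$ is homogeneous too. If $K$ were
unbounded, it would contain arbitrarily long segments. Moving their midpoints
to a fixed point and passing to a limit would give a line in $K$. Therefore $K$
is compact.

Now \eqref{growth} and \ref{split} yield
\[
t^{\,n-1/2}\le\mu\bigl(\bar B_t(o)\bigr)\le\omega_l\,\nu(K)\,t^{\,l}
\qquad\text{for all }t\ge1 .
\]
As $l$ is an integer, $l\ge n$. But $Y$ has Hausdorff dimension at most $n$.
Hence $l=n$ and $K$ contains no nontrivial segment, so $K$ is a point.
\end{proof}

\subsection{Regularity of the splitting maps}

\begin{proof}[Proof of Proposition \ref{key}]
It suffices to show that any sequence as above has a subsequence that admits
$(\tau,\Lambda)$-regular maps, with $\Lambda$ depending only on $n$. Let
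$u_i:B_4(p_i)\to\R^m$ be the harmonic maps given by \ref{maps}. By Lemma
\ref{flat} and \ref{epsreg}, for large $i$ the ball $B_5(\tilde p_i)$ has a
harmonic chart with $C^{1,\alpha}$-bounds $C(n,\alpha)$. The lift
$u_i\circ\pi_i$ is harmonic and bounded by $C(n)$ on $B_4(\tilde p_i)$. By the
interior Schauder estimate, its $C^{2,\alpha}$-norm on $B_3(\tilde p_i)$ is at
most $C(n,\alpha)$. Consequently
\begin{equation}\label{up}
\|G_i\circ\pi_i\|_{C^{1,\alpha}(B_3(\tilde p_i))}
+\|S_i\circ\pi_i\|_{C^{0,\alpha}(B_3(\tilde p_i))}\le C(n,\alpha).
\end{equation}
Any two points of $B_1(p_i)$ are joined by a minimal geodesic, and this
geodesic has a lift inside $B_3(\tilde p_i)$. So \eqref{up} bounds the
$C^{0,\alpha}$-norms of $G_i$ and $S_i$ on $B_1(p_i)$ by a constant depending
only on $n$ and $\alpha$. We take this constant as $\Lambda(\alpha)$.

By \eqref{up} we also have $|\nabla G_i|\le C(n)$ on $B_3(p_i)$. Suppose
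$|G_i-I|\ge\eta>0$ at some point of $B_1(p_i)$. Then $|G_i-I|\ge\eta/2$ on a
ball of radius $c(n,\eta)$, which by Bishop-Gromov comparison occupies a
definite fraction of the volume of $B_4(p_i)$. For large $i$ this contradicts
\ref{maps}. Thus $G_i\to I$ uniformly on $B_1(p_i)$, and $u_i|_{B_1(p_i)}$ is
$(\tau,\Lambda)$-regular for all large $i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} M. T. Anderson, \emph{Convergence and rigidity of manifolds under
Ricci curvature bounds}, Invent. Math. 102 (1990), 429--445.

\bibitem{BBI} D. Burago, Yu. Burago and S. Ivanov, \emph{A course in metric
geometry}, Grad. Stud. Math. 33, Amer. Math. Soc., 2001.

\bibitem{BGP} Yu. Burago, M. Gromov and G. Perelman, \emph{A. D. Alexandrov
spaces with curvature bounded below}, Russian Math. Surveys 47 (1992), no. 2,
1--58.

\bibitem{CH} E. Calabi and P. Hartman, \emph{On the smoothness of isometries},
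Duke Math. J. 37 (1970), 741--750.

\bibitem{Ch} J. Cheeger, \emph{Finiteness theorems for Riemannian manifolds},
Amer. J. Math. 92 (1970), 61--74.

\bibitem{CC96} J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci
curvature and the almost rigidity of warped products}, Ann. of Math. 144
(1996), 189--237.

\bibitem{CC97} J. Cheeger and T. H. Colding, \emph{On the structure of spaces
with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997),
406--480.

\bibitem{CFG} J. Cheeger, K. Fukaya and M. Gromov, \emph{Nilpotent structures
and invariant metrics on collapsed manifolds}, J. Amer. Math. Soc. 5 (1992),
327--372.

\bibitem{CG} J. Cheeger and D. Gromoll, \emph{The splitting theorem for
manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971),
119--128.

\bibitem{ChN} J. Cheeger and A. Naber, \emph{Regularity of Einstein manifolds
and the codimension 4 conjecture}, Ann. of Math. 182 (2015), 1093--1165.

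\bibitem{Co} T. H. Colding, \emph{Ricci curvature and volume convergence},
Ann. of Math. 145 (1997), 477--501.

\bibitem{CoN} T. H. Colding and A. Naber, \emph{Sharp H\"older continuity of
tangent cones for spaces with a lower Ricci curvature bound and applications},
Ann. of Math. 176 (2012), 1173--1229.

\bibitem{DWY} X. Dai, G. Wei and R. Ye, \emph{Smoothing Riemannian metrics with
Ricci curvature bounds}, Manuscripta Math. 90 (1996), 49--61.

\bibitem{Fu} K. Fukaya, \emph{A boundary of the set of the Riemannian manifolds
with bounded curvatures and diameters}, J. Differential Geom. 28 (1988), 1--21.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial
differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{GLP} M. Gromov, \emph{Structures m\'etriques pour les vari\'et\'es
riemanniennes}, edited by J. Lafontaine and P. Pansu, CEDIC, Paris, 1981.

\bibitem{Ha} R. S. Hamilton, \emph{A compactness property for solutions of the
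Ricci flow}, Amer. J. Math. 117 (1995), 545--572.

\bibitem{Hi} M. W. Hirsch, \emph{Differential topology}, Grad. Texts in Math.
33, Springer, 1976.

\bibitem{HZ} S. Honda and R. Zhang, \emph{Regularity and structure of spaces
with synthetic Ricci bounds and positive injectivity radius}, arXiv:2608.16021.

\bibitem{HH} H. Huang and X.-T. Huang, \emph{Almost splitting maps,
transformation theorems and smooth fibration theorems}, arXiv:2207.10029.

\bibitem{HKRX} H. Huang, L. Kong, X. Rong and S. Xu, \emph{Collapsed manifolds
with Ricci bounded covering geometry}, Trans. Amer. Math. Soc. 373 (2020),
8039--8057.

\bibitem{JKX} Z. Jiang, L. Kong and S. Xu, \emph{Convergence of Ricci-limit
spaces under bounded Ricci curvature and local covering geometry I},
arXiv:2205.00373 (numbering as in the version of May 2022).

\bibitem{NZ} A. Naber and R. Zhang, \emph{Topology and $\varepsilon$-regularity
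theorems on collapsed manifolds with Ricci curvature bounds}, Geom. Topol. 20
(2016), 2575--2664.

\bibitem{Ta} M. Taylor, \emph{Existence and regularity of isometries}, Trans.
Amer. Math. Soc. 358 (2006), 2415--2423.

\bibitem{Wa} J. Wang, \emph{Non-collapsed RCD spaces with local bounded
covering geometry}, arXiv:2412.06131.

\bibitem{Xu} S. Xu, \emph{Precompactness of domains with lower Ricci curvature
bound under Gromov-Hausdorff topology}, arXiv:2311.05140.

\bibitem{Ye} Z. Ye, \emph{Volume growth and asymptotic cones of manifolds with
nonnegative Ricci curvature}, arXiv:2510.06765.

\end{thebibliography}

\end{document}
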